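\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\oK}{\overline{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\hh}{\mathbf{h}}
\newcommand{\Gal}{\mathrm{Gal}}

\title{Hilbert irreducibility along orbits of polynomial maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how often the orbit of a rational point under an endomorphism of an affine variety over a number field lifts to a given cover. Apart from finitely many arithmetic progressions, the iterates that lift have Banach density zero for generic orbits of surface maps of small topological degree, and there are only $O(\log N)$ of them up to $N$ for maps of H\'enon type in any dimension.
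\end{abstract}

\maketitle

\section{Introduction}

\noindent
Hilbert's irreducibility theorem says that few rational points of affine space lift to a nontrivial cover. Its dynamical version concerns an endomorphism $\varphi$ of a variety $X$ over a number field $K$, a point $x\in X(K)$ and a generically finite morphism $\pi\colon Y\to X$, and asks for the structure of
\[
 \RR(\pi)=\{n\in\Nn : \varphi^n(x)\in\pi(Y(K))\}.
\]
For $X=\Pp^1$ and $\deg(\varphi)>1$, the \emph{arithmetic dynamical Mordell--Lang conjecture} of Cahn--Jones--Spear \cite{CJS} states that $\RR(\pi)$ is a finite union of arithmetic progressions, up to a finite set. They proved this for power maps $\pi$, and the general case is due to Hyde and Zieve, see \cite{Hyde}. Both proofs use Faltings's theorem.

In higher dimension this tool is missing. For translations on tori and abelian varieties, the results of \cite{Zan00,Zan10,CDJLZ} provide, under natural conditions, an arithmetic progression disjoint from $\RR(\pi)$, and \cite{CZ} gives finiteness results for power sums with a dominant root. For general $\varphi$, the set $\RR(\pi)$ need not be a finite union of progressions (Example~\ref{ex:squares}). The natural problem is therefore the density form of the conjecture: \emph{is $\RR(\pi)$ the union of finitely many arithmetic progressions and a set of density zero?} The analogous statement is known for the visits of an orbit to a closed subvariety \cite{BGT15}, and for the $n$ such that a given rational function takes at $\varphi^n(x)$ a value in a finitely generated group \cite{BCH}.

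In this note we solve this problem for two classes of maps. Both contain all H\'enon maps, for which, as far as we know, it was open. We call an orbit \emph{generic} if no proper closed subset contains $\varphi^n(x)$ for infinitely many $n$. We call a set $\{n_1<n_2<\dots\}\subseteq\Nn$ \emph{sparse} if it is finite or $n_{i+r}-n_i\to\infty$ for some fixed $r$. Sparse sets have Banach density zero, and finite unions of sparse sets are sparse.

\begin{theorem}[cf.\ Cor.~\ref{cor:surf}]\label{int:surf}
Let $X$ be an affine surface over a number field $K$, and $\varphi$ a dominant endomorphism of $X$ whose topological degree is smaller than its first dynamical degree. If the orbit of $x\in X(K)$ is generic, then for every generically finite $\pi\colon Y\to X$ the set $\RR(\pi)$ is the union of finitely many arithmetic progressions and a sparse set.
\end{theorem}

If $X=\Aa^2$, or if $\varphi$ is an automorphism, then every Zariski-dense orbit is generic. So the theorem applies to the dense orbits of all automorphisms of affine surfaces with dynamical degree greater than one.

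The second result holds in any dimension $k\geq2$. We say that $\varphi\colon\Aa^k\to\Aa^k$ is \emph{of H\'enon type} if it is a composition of one or more dominant maps of the form
\begin{equation}\label{eq:henon}
 (X_1,\dots,X_k)\mapsto\bigl(cX_1^d+Q(X_1,\dots,X_k),\,X_1,\dots,X_{k-1}\bigr),
 \qquad c\neq0,\quad d\geq 2,\quad \deg(Q)<d.
\end{equation}

\begin{theorem}[cf.\ Cor.~\ref{cor:henon}]\label{int:henon}
Let $\varphi$ be a map of H\'enon type over a number field $K$, and let $x\in\Aa^k(K)$ have infinite orbit. For every generically finite $\pi\colon Y\to\Aa^k$ the set $\RR(\pi)$ is the union of finitely many arithmetic progressions and a set with $O(\log N)$ elements up to $N$.
\end{theorem}

As a consequence, for a polynomial automorphism of the plane with dynamical degree greater than one, a thin set contains only $O(\log N)$ of the first $N$ points of an infinite orbit (Corollary~\ref{cor:thin}).

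Both proofs bound the degree of a compositum of pullbacks of $Y$ to which a point of the orbit lifts. They are variants of Runge's method, cf.~\cite{Bombieri,Levin}. The passage to an ultrapower in Section~\ref{sec:surf} follows the nonstandard approach to Hilbert's theorem, in particular that of Weissauer \cite{Weissauer}.

The final section contains examples that limit possible improvements. We do not decide whether the exceptional sets in the two theorems are finite, and for arbitrary $\varphi$ the density problem remains open.

\section{Wandering covers}

\noindent
Throughout, $K$ is a number field. Its absolute values $|\cdot|_v$ are normalized so that $h(\alpha)=\sum_v\log^+|\alpha|_v$ is the absolute logarithmic height, and we fix an extension of each of them to $\oK$. The height of a tuple $a$ is that of the projective point $(1:a)$, and the height of a polynomial is that of its tuple of coefficients. Varieties are integral. A subset of $X(K)$ is \emph{thin} if it is contained in the union of a proper closed subset and finitely many sets $\pi(Y(K))$, with $Y$ geometrically integral and $\pi\colon Y\to X$ dominant and generically finite of degree greater than one, see \cite[Ch.~3]{Serre}.

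Let $X$ be a geometrically integral affine $K$-variety, $\varphi$ a dominant endomorphism of $X$, $x\in X(K)$ and $x_n=\varphi^n(x)$. We write $F=K(X)$, and $\sigma$ for the endomorphism $f\mapsto f\circ\varphi$ of $F$. It extends to an automorphism of the direct limit
\[
 F_\infty=\bigcup_{j\geq0}F_j,\qquad F_j=\sigma^{-j}F,
\]
and it acts on polynomials through their coefficients. For a monic $P\in F[T]$ we let $\RR(P)$ be the set of $n$ such that $P(x_n,T)$ is defined and has a root in $K$. We call $P$ \emph{wandering} if it is irreducible over $F_\infty$ and the extensions $F_\infty[T]/(\sigma^jP)$, $j\geq0$, of $F_\infty$ are pairwise non-isomorphic. This forces $\deg(P)>1$.

The next two lemmas are formal, and they are used in the proofs of both theorems.

\begin{lemma}\label{lem:reduce}
Assume that the orbit of $x$ is generic, and let $\pi\colon Y\to X$ be generically finite. Up to a finite set, $\RR(\pi)$ is a finite union of arithmetic progressions and of translates of sets $\RR(P)$ with $P\in\mathcal{O}(X)[T]$ wandering.
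\end{lemma}

\begin{proof}
If $\pi$ is not dominant, then $\RR(\pi)$ is finite. Otherwise $Y$ is given over a dense open subset of $X$ by a monic $P_0\in F[T]$, so $\RR(\pi)$ and $\RR(P_0)$ differ by a finite set. The number of irreducible factors of $\sigma^jP_0$ over $F$ is nondecreasing in $j$ and bounded, hence constant for $j\geq j_0$, say. Up to a finite set, $\RR(P_0)$ is the union of the sets $j_0+\RR(P)$, where $P$ runs through the monic irreducible factors of $\sigma^{j_0}P_0$. For such a $P$, all $\sigma^jP$ are irreducible over $F$, which means that $P$ is irreducible over $F_\infty$. After multiplying its roots by a suitable element of $\mathcal{O}(X)$ we have $P\in\mathcal{O}(X)[T]$.

Suppose that $P$ is not wandering. An isomorphism between two of the fields $F_\infty[T]/(\sigma^jP)$ is defined over some $F_m$. Applying $\sigma^m$ we get $F[T]/(\sigma^iP)\cong F[T]/(\sigma^jP)$ over $F$ for some $i<j$. This isomorphism specializes at $x_n$ for large $n$, and then $n+i\in\RR(P)$ if and only if $n+j\in\RR(P)$. So $\RR(P)$ is eventually periodic.
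\end{proof}

\begin{lemma}\label{lem:count}
Let $P$ be wandering, and let $E$ be an extension of degree $D$ of $F$ or of $F_\infty$. Then $\sigma^jP$ has a root in $E$ for at most $2^D$ integers $j\geq 0$.
\end{lemma}

\begin{proof}
Roots for distinct $j$ generate distinct intermediate fields. An intermediate field is determined by the set of those among the $D$ embeddings of $E$ into $\overline{E}$ that fix it pointwise.
\end{proof}

\section{Affine surfaces}\label{sec:surf}

\noindent
Now let $X\subseteq\Aa^m$ be a closed surface with coordinate functions $a=(a_1,\dots,a_m)$. Let $L_j$ be the pullback of the hyperplane class under $(1:\sigma^ja)$, on any smooth projective model of $X$ on which this is a morphism, and put $d_j=L_j\cdot L_0$. The \emph{first dynamical degree} of $\varphi$ is $\lambda=\lim d_j^{1/j}$, cf.~\cite{BFJ}, and its \emph{topological degree} is $\delta=[F:\sigma F]$. In this section we assume that $\delta<\lambda$ and that the orbit of $x$ is generic.

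We fix a finite set $S$ of places, containing the archimedean ones, such that $x$ and a tuple of polynomials defining $\varphi$ are $S$-integral. With $\|x_n\|_v=\max(1,|a_1(x_n)|_v,\dots,|a_m(x_n)|_v)$ we then have
\begin{equation}\label{eq:Hn}
 H_n:=h(x_n)=\sum_{v\in S}\log\|x_n\|_v,
\end{equation}
and $H_n\to\infty$ by Northcott's theorem. Our first lemma uses a recursive inequality of the kind studied by Xie \cite{Xie24}.

\begin{lemma}\label{lem:growth}
There exists $q\geq1$ such that $H_{n+q}\geq 2\delta^qH_n$ for all large $n$.
\end{lemma}

\begin{proof}
As $(d_{2q}/d_q)^{1/q}\to\lambda>\delta$, we can choose $q$ with $d_{2q}>8\delta^qd_q$. The classes $A=L_{2q}+\delta^qL_0$ and $B=4\delta^qL_q$ are nef. Since $L_{2q}\cdot L_q=\delta^qd_q$, they satisfy
\[
 A^2\geq 2\delta^qd_{2q}>16\,\delta^{2q}d_q=2\,A\cdot B.
\]
By Siu's inequality \cite[Thm.~2.2.15]{Lazarsfeld}, $A-B$ is big, so its height is bounded below outside a curve. Hence
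\[
 H_{n+2q}+\delta^qH_n\geq 4\delta^qH_{n+q}-O(1).
\]
For large $n$, the inequality $H_{n+q}\geq H_n$ therefore implies $H_{n+2q}\geq2\delta^qH_{n+q}$. As $H_n\to\infty$, the former holds for arbitrarily large $n$ in each class modulo $q$, and the claim follows by induction.
\end{proof}

Let $\Omega\supseteq\oK$ be an algebraic closure of $F_\infty$. For a nonprincipal ultrafilter $\UU$ on $\Nn$, genericity gives an embedding of $F_\infty$ into the ultrapower $K^\UU$ that sends $\sigma^{-j}f$, for $f\in F$, to the class of the sequence $(f(x_{n-j}))_n$. We call an embedding $\iota\colon\Omega\to\oK^\UU$ \emph{admissible} if it extends this one. We write $\iota(z)=(z_n)_n$, and statements about $z_n$ are meant for all $n$ in a member of $\UU$.

Every $z\in\Omega$ is a root of a polynomial over $F$, so $z_n$ has bounded degree over $K$ and height $O(H_n)$. We can thus define
\[
 \hh_\iota(z)=\lim_\UU\frac{h(z_n)}{H_n}
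\]
for every finite tuple $z$ in $\Omega$. This limit turns out to be determined by geometry. The proof uses the Hodge index theorem on varying models, as in \cite{BFJ}.

\begin{lemma}\label{lem:rigid}
The function $\hh=\hh_\iota$ depends neither on $\UU$ nor on the admissible embedding $\iota$.
\end{lemma}

\begin{proof}
Composing $\iota$ with an element of $\Gal(\oK/K)$ does not change $\hh_\iota$, so we may take $\iota$ to be $\oK$-linear. Fix a tuple $z$, and let $j$ be a multiple of the integer $q$ of Lemma~\ref{lem:growth}. Choose a smooth projective surface $Z$ over $\oK$ with function field $\oK F_j(z)$ on which $(1:a)$, $(1:\sigma^{-j}a)$ and $(1:z)$ are morphisms, and let $L$, $M$ and $D$ be the respective pullbacks of the hyperplane class. We divide the intersection form of $Z$ by $[\oK(Z):\oK F]$. Then $L^2=d_0$ and $M^2=d_0\delta^{-j}$, while $D\cdot L$ and $D^2$ do not depend on $j$. By the Hodge index theorem, $L\cdot M\geq d_0\delta^{-j/2}$.

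The embedding $\iota$ defines points $p_n\in Z(\oK)$ that avoid any given curve for all $n$ in a member of $\UU$. The map $C\mapsto\lim_\UU h_C(p_n)/H_n$ on divisor classes of $Z$ is real-valued, additive, and nonnegative on effective and on ample classes. It vanishes on a numerically trivial class $C$, because $A+iC$ is ample for $A$ ample and all $i\in\Zz$. So it is given by intersection with a nef real class $\theta$. We have $\theta^2\geq0$ and
\[
 \theta\cdot L=1,\qquad \theta\cdot D=\hh_\iota(z),\qquad
 \theta\cdot M=\lim_\UU\frac{H_{n-j}}{H_n}\leq 2^{-j/q}\delta^{-j}.
\]
The class $\xi=\theta-M/(L\cdot M)$ is orthogonal to $L$, and
\[
 -\xi^2\leq\frac{2\,\theta\cdot M}{L\cdot M}\leq 2^{1-j/q}.
\]
The intersection form is negative definite on $L^\perp$, so the Cauchy--Schwarz inequality gives
\[
 \Bigl(\hh_\iota(z)-\frac{D\cdot M}{L\cdot M}\Bigr)^2=(\xi\cdot D)^2
 \leq 2^{1-j/q}\Bigl(\frac{(D\cdot L)^2}{L^2}-D^2\Bigr).
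\]
Hence $\hh_\iota(z)$ is the limit for $j\to\infty$ of the numbers $(D\cdot M)/(L\cdot M)$, which do not involve $\iota$.
\end{proof}

For admissible $\iota$, $v\in S$ and $z\in\Omega^\times$ put
\[
 w_{\iota,v}(z)=-\lim_\UU\frac{\log|z_n|_v}{H_n},\qquad
 c_{\iota,v}=\lim_\UU\frac{\log\|x_n\|_v}{H_n}.
\]
The first limit is finite by Liouville's inequality. As $H_n\to\infty$, it defines a real valuation on $\Omega$ that is trivial on $\oK$, even if $v$ is archimedean. Let
\[
 W_\iota=\{w_{\iota,v}: v\in S,\ c_{\iota,v}>0\}.
\]
This set is nonempty by \eqref{eq:Hn}. Each of its elements is negative on some $a_i$, hence nontrivial on $F$.

\begin{lemma}\label{lem:atoms}
Let $\iota$ and $\iota'$ be admissible, for ultrafilters $\UU$ and $\UU'$, and let $F_\infty\subseteq E\subseteq\Omega$ be a field with $\iota(E)\subseteq K^\UU$. For every $w'\in W_{\iota'}$ there exists $w\in W_\iota$ such that $w|_E$ and $w'|_E$ are equivalent.
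\end{lemma}

\begin{proof}
Otherwise the approximation theorem provides $f\in E^\times$ with $w'(f)<0$ and $w(f)>0$ for all $w\in W_\iota$. We evaluate $\Phi=\hh(f)+\hh(a)-\hh(a,f)$ in two ways, which is permitted by Lemma~\ref{lem:rigid}. For $\alpha\in\oK$ we have
\begin{equation}\label{eq:min}
 h(\alpha)+h(x_n)-h(x_n,\alpha)=\sum_u\min\bigl(\log^+|\alpha|_u,\ \log\|x_n\|_u\bigr),
\end{equation}
where $u$ runs through the normalized places of $K(\alpha)$ above $S$. Under $\iota$ the element $f$ becomes a sequence in $K$, so
\[
 \Phi=\sum_{v\in S}\min\bigl(\max(0,-w_{\iota,v}(f)),\ c_{\iota,v}\bigr)=0.
\]
Under $\iota'$ it becomes a sequence of numbers of degree at most $\Delta=[F(f):F]$ over $K$. Write $w'=w_{\iota',v}$ with $c_{\iota',v}>0$. All terms in \eqref{eq:min} are nonnegative, and keeping only the one for the chosen extension of $v$ we get $\Phi\geq\Delta^{-1}\min(-w'(f),c_{\iota',v})>0$, a contradiction.
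\end{proof}

Taking $E=F_\infty$ we see that the set $\WW$ of equivalence classes of the restrictions $w|_{F_\infty}$, $w\in W_\iota$, is independent of $\UU$ and $\iota$. Its elements play the role of the eigenvaluations of Favre--Jonsson \cite{FJ} and Abboud \cite{Abboud}, and the properties we need can be proved directly:

\begin{lemma}\label{lem:W}
Let $w\in\WW$.
\begin{enumerate}[ (a)]
\item The automorphism $\sigma$ permutes the finite set $\WW$.
\item The residue field of $w$ is algebraic over $K$.
\item If $\iota$ is admissible and $F_\infty\subseteq E\subseteq\Omega$ is a field with $\iota(E)\subseteq K^\UU$, then $w$ has at most $|S|$ extensions to $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an admissible $\iota$, and represent $w$ by $w_{\iota,v}$ with $c_{\iota,v}>0$.

(a) Extend $\sigma$ to $\Omega$. After shifting the index $n$ by one, $\iota'=\iota\circ\sigma$ is admissible for the ultrafilter $\UU+1$. For $u\in S$ we have $\log\|x_{n+1}\|_u=O(1+\log\|x_n\|_u)$. Together with Lemma~\ref{lem:growth} this shows that $H_{n+1}/H_n$ is eventually bounded above and below by positive constants. Hence $w_{\iota',u}$ is a positive multiple of $w_{\iota,u}\circ\sigma$, and $c_{\iota',u}>0$ implies $c_{\iota,u}>0$. Thus $\WW\subseteq\WW\circ\sigma$, and equality holds by finiteness.

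(b) As $F_\infty/F$ is algebraic, it suffices to treat $w|_F$. Suppose that its residue field is transcendental over $K$. Since $w|_F$ is nontrivial and $F/K$ has transcendence degree two, Abhyankar's inequality is an equality, and so $w(F^\times)=c\Zz$ with $c>0$, see \cite[Thm.~3.4.3]{EP}. As $[F_j:F]=\delta^j$, every nonzero element of $w(F_j^\times)$ has absolute value at least $c\delta^{-j}$. The $a_i$ are polynomials in $\sigma^{-j}a$ and one of them has negative value, hence $w(\sigma^{-j}a_i)<0$ for some $i$. For $j$ divisible by $q$ we obtain
\[
 c\delta^{-j}\leq-w(\sigma^{-j}a_i)\leq\lim_\UU\frac{H_{n-j}}{H_n}\leq2^{-j/q}\delta^{-j},
\]
which is false for large $j$.

(c) Every extension of $w$ to $\Omega$ is of the form $w_{\iota,v}\circ\tau=w_{\iota\circ\tau,v}\in W_{\iota\circ\tau}$ with $\tau\in\Gal(\Omega/F_\infty)$. Since $\iota\circ\tau$ is admissible, the claim follows from Lemma~\ref{lem:atoms}.
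\end{proof}

\begin{lemma}\label{lem:local}
Let $P\in F[T]$ be monic, let $w\in\WW$, and let $F^h\subseteq\Omega$ be a henselization of $F_\infty$ at $w$. The roots of all the polynomials $\sigma^jP$, $j\geq0$, together generate a finite extension of $F^h$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:W}(a), some power $\sigma^p$ with $p\geq 1$ fixes $w$. Replacing $\sigma$ by $\sigma^p$ and $P$ by $\prod_{j<p}\sigma^jP$, we may assume that $p=1$. Extend $w$ to $\Omega$ so that $F^h$ is its decomposition field. As any two extensions of $w$ are conjugate, $\sigma$ extends to an automorphism of $\Omega$ that preserves the valuation ring of $w$. Then $\sigma F^h=F^h$.

By Lemma~\ref{lem:W}(b), the henselian field $\oK F^h$ has the algebraically closed residue field $\oK$, of characteristic zero. Its value group is $\Gamma=w(F_\infty^\times)$. So each of its finite extensions is a Kummer extension, and its multiplicative group modulo $e$-th powers is $\Gamma/e\Gamma$, cf.~\cite[\S5.3]{EP}. This group is finite because $\Gamma$ is torsion-free of rank at most two. Choose $e$ such that $P$ splits in the maximal Kummer extension of exponent $e$, and choose $g_1,\dots,g_s\in F_\infty^\times$ whose values generate $\Gamma/e\Gamma$. For a sufficiently large finite Galois extension $K'/K$, the field
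\[
 M=K'F^h(g_1^{1/e},\dots,g_s^{1/e})
\]
contains the roots of $P$, the $e$-th roots of unity, and the $e$-th roots of $\sigma g_1,\dots,\sigma g_s$. Then $\sigma M\subseteq M$, so $M$ contains the roots of every $\sigma^jP$.
\end{proof}

\begin{proposition}\label{prop:surf}
If $P\in F[T]$ is wandering, then $\RR(P)$ is sparse.
\end{proposition}

\begin{proof}
Fix $w\in\WW$, let $D$ be the degree of the finite extension in Lemma~\ref{lem:local}, and put $r=2^{|S|D}$. If $\RR(P)$ is not sparse, there are $0\leq j_0<\dots<j_r$ and an infinite set $I$ such that $n+j_0,\dots,n+j_r\in\RR(P)$ for all $n\in I$. Choose a nonprincipal ultrafilter $\UU$ containing $I$ and an admissible $\iota\colon\Omega\to\oK^\UU$. Each $\iota(\sigma^{j_i}P)$ has a root in $K^\UU$, and this root is $\iota(y_i)$ for some $y_i\in\Omega$. The field $E=F_\infty(y_0,\dots,y_r)$ satisfies $\iota(E)\subseteq K^\UU$.

Now $E\otimes_{F_\infty}F^h$ is a product of fields, one for each extension of $w$ to $E$. There are at most $|S|$ factors by Lemma~\ref{lem:W}(c). Each is generated by roots of the $\sigma^{j_i}P$, so it has degree at most $D$ over $F^h$. Hence $[E:F_\infty]\leq|S|D$, and Lemma~\ref{lem:count} gives $r+1\leq2^{|S|D}$, which is absurd.
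\end{proof}

\begin{corollary}\label{cor:surf}
Let $\varphi$ be a dominant endomorphism of an affine surface $X$ over $K$ with $\delta<\lambda$, and let $x\in X(K)$. Assume that the orbit of $x$ is generic, or that it is Zariski-dense and either $X=\Aa^2$ or $\varphi$ is \'etale. Then for every generically finite $\pi\colon Y\to X$, the set $\RR(\pi)$ is the union of finitely many arithmetic progressions and a sparse set.
\end{corollary}

\begin{proof}
As $X(K)$ is dense, $X$ is geometrically integral. For $X=\Aa^2$ by \cite{Xie17}, and for \'etale $\varphi$ by \cite{BGT10}, a closed set that contains $x_n$ for infinitely many $n$ contains it for all $n$ in an infinite arithmetic progression. The orbit then lies in the union of a finite set and finitely many images of this closed set. So in these cases dense orbits are generic. It remains to combine Lemma~\ref{lem:reduce} and Proposition~\ref{prop:surf}.
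\end{proof}

\section{Maps of H\'enon type}

\noindent
We now turn to $X=\Aa^k$ and a map $\varphi=\psi_p\circ\dots\circ\psi_1$, where $\psi_i$ is of the form \eqref{eq:henon} with data $c_i,d_i,Q_i$. We extend these data $p$-periodically to all $i\in\Zz$ and put $d=d_1\cdots d_p$. The orbit of $x$ is assumed to be infinite. Define $U_1=X_1,\ U_0=X_2,\ \dots,\ U_{2-k}=X_k$ and
\begin{equation}\label{eq:rec}
 U_{i+1}=c_iU_i^{d_i}+Q_i(U_i,\dots,U_{i-k+1}).
\end{equation}
Then $\sigma U_i=U_{i+p}$. This identity defines $U_i\in F_\infty$ for all $i\in\Zz$, and \eqref{eq:rec} holds for all $i\in\Zz$.

We call a polynomial in $A=K[X_1,\dots,X_k]$ \emph{pure} if its homogeneous part of top degree is a nonzero constant times a power of $X_1$. By induction, $U_i$ is pure of degree $D_i=d_1\cdots d_{i-1}$ for $i\geq1$. In particular $\sigma X_1$ is pure of degree $d$, and $\sigma X_2,\dots,\sigma X_k$ have degree less than $d$. So if $f$ is pure, then $\sigma f$ is pure of degree $d\cdot\deg(f)$.

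\begin{lemma}\label{lem:escape}
There are a place $v$ of $K$ and constants $C_0,\eta>0$ such that for all large $n$ the point $x_n=(x_{n,1},\dots,x_{n,k})$ satisfies
\[
 h(x_n)\leq C_0d^n\qquad\text{and}\qquad
 \max(1,|x_{n,2}|_v,\dots,|x_{n,k}|_v)\leq\exp(-\eta d^n)\,|x_{n,1}|_v.
\]
\end{lemma}

\begin{proof}
The first bound follows from $h(x_{n+1})\leq d\,h(x_n)+O(1)$. The numbers $u_i=U_i(x)$, $i\geq2-k$, are integral outside a finite set of places and take infinitely many values. By Northcott's theorem they are unbounded at some place $v$. Put $\ell_i=\log^+|u_i|_v$. By \eqref{eq:rec} there is a constant $C>0$ with the following property: if $\ell_i$ is sufficiently large and $\ell_i\geq\ell_{i'}$ for all $i'<i$, then $\ell_{i+1}\geq d_i\ell_i-C$, and hence
\[
 \ell_{i+1}\geq\tfrac32\ell_i\qquad\text{and}\qquad\ell_{i+1}-C\geq d_i(\ell_i-C).
\]
The hypothesis holds for some $i\geq1$, and then for all later ones. Thus $\ell_i/D_i$ is eventually bounded below by a positive constant, and $\ell_i-\ell_{i-1}\geq\ell_i/3$. Since $x_n=(u_{pn+1},\dots,u_{pn-k+2})$ and $D_{pn+1}=d^n$, the lemma follows.
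\end{proof}

The following zero estimate shows in particular that the orbit of $x$ is generic.

\begin{lemma}\label{lem:zero}
There is a constant $C$ with the following property. If $D\geq2$ and $0\neq f\in A$ has degree and height at most $D$, then $\sigma^nf$ is pure and $f(x_n)\neq0$ for all $n\geq C\log D$.
\end{lemma}

\begin{proof}
Choose $\rho>1$ such that $(d_i-1)\rho^{k-1}\leq d_i$ for all $i$, and give a formal monomial $\prod U_i^{e_i}$ the weight $\sum e_i\rho^{-i}$. Starting from $f$, repeatedly replace a factor $U_i^{d_i}$ of a monomial by $c_i^{-1}(U_{i+1}-Q_i(U_i,\dots,U_{i-k+1}))$. Each step replaces a monomial by monomials of smaller total degree and of no larger weight. So the process ends, and it expresses $f$ as a linear combination of monomials $\prod U_i^{e_i}$ with all $e_i<d_i$ and of weight at most $D\rho^k$. Only indices $i\geq-k-\log D/\log\rho$ occur in them.

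Hence for some $j=O(\log D)$, the nonzero polynomial $g=\sigma^jf$ is a linear combination of distinct monomials $\prod_{i\geq1}U_i^{e_i}$ with $e_i<d_i$. These are pure, and their degrees $\sum e_iD_i$ are pairwise distinct. Therefore $g$ is pure, and so is $\sigma^nf$ for $n\geq j$.

Applying $\sigma$ multiplies the degree of a polynomial by at most $d$, and it increases the height by at most a constant times the degree. So the degree $b$ and the height of $g$ are $O(Dd^j)\leq D^{O(1)}$. If $\gamma X_1^b$ is the leading term of $g$, then Lemma~\ref{lem:escape} gives, for large $n$,
\[
 \Bigl|\frac{g(x_n)}{\gamma x_{n,1}^b}-1\Bigr|_v\leq\exp\bigl(D^{O(1)}-\eta d^n\bigr).
\]
The right hand side is less than $1$ once $n$ exceeds a constant times $\log D$, and then $f(x_{n+j})=g(x_n)\neq0$.
\end{proof}

At the place $v$, the orbit converges to the origin of the chart at infinity with coordinates $t_1=1/X_1$ and $t_i=X_i/X_1$ for $i\geq2$. We show next that all pullbacks of a cover can be expanded on one and the same neighborhood of this point.

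\begin{lemma}\label{lem:expand}
Let $P\in A[T]$ be monic of degree $\Delta>1$ with pure discriminant, and put $e=\Delta!$ and $s=t_1^{1/e}$. There are a number field $K'\supseteq K$, a finite set $S'$ of places of $K'$ containing the archimedean ones and those above $v$, closed polydiscs $B_u$ $(u\in S')$ around the origin with radii in $(0,1]$, and an integer $C_1$, such that the following holds for all $j\geq0$.

The polynomial $\sigma^jP$ splits over $K'[[s,t_2,\dots,t_k]][1/s]$. For each of its roots $y$, the product $s^{C_1d^j}y$ is a power series with $S'$-integral coefficients that converges on each $B_u$ and is bounded there by $\exp(C_1d^j)$.
\end{lemma}

Here the polydiscs are taken over the completed algebraic closures of the fields $K'_u$.

\begin{proof}
The discriminant of $P$ is a power of $t_1$ times a unit at the origin. By Abhyankar's lemma \cite[XIII.5.2]{SGA1}, the roots of $P$ are of the form $s^{-b}g$, with $b\geq0$ and $g$ in the henselization of $\oK[s,t_2,\dots,t_k]$ at the origin. Such a $g$ is a regular function on an \'etale neighborhood of the origin. This neighborhood spreads out over the $S'$-integers of a number field $K'$, for a suitable $S'$. So $g$ has $S'$-integral coefficients, and by the implicit function theorem it converges near the origin at every place.

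As $\sigma X_1$ is pure of degree $d$ and the other $\sigma X_i$ have smaller degree, there are $c\in K^\times$ and polynomials $q_1,\dots,q_k$ in $t_1,\dots,t_k$ with
\[
 \sigma t_1=\frac{c\,t_1^d}{1+t_1q_1},\qquad \sigma t_i=\frac{t_1q_i}{1+t_1q_1}\quad(i\geq2).
\]
Put $\varepsilon=c^{1/e}(1+t_1q_1)^{-1/e}$ and $\Psi=(s^d\varepsilon,\sigma t_2,\dots,\sigma t_k)$. After enlarging $K'$ and $S'$, the series $\varepsilon^{\pm1}$ and the components of $\Psi$ have $S'$-integral coefficients. Composition with $\Psi$ is an endomorphism of $K'[[s,t_2,\dots,t_k]][1/s]$ that restricts to $\sigma$ on $A$. Since $d,e\geq2$, the map $\Psi$ has no constant or linear terms. So we can choose the $B_u$ such that $\Psi$, $\varepsilon^{\pm1}$ and the finitely many $g$ converge on $B_u$, and $\Psi(B_u)\subseteq B_u$. The roots of $\sigma^jP$ are the series
\[
 (s^{-b}g)\circ\Psi^j=s^{-bd^j}\,(g\circ\Psi^j)\prod_{i=0}^{j-1}(\varepsilon\circ\Psi^i)^{-bd^{j-1-i}},
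\]
from which the claims can be read off.
\end{proof}

\begin{proposition}\label{prop:henon}
Let $P\in A[T]$ be wandering. There are $r\in\Nn$ and $c>0$ such that for all large $n$ the interval $[n,(1+c)n]$ contains at most $r$ elements of $\RR(P)$. In particular, $\RR(P)$ has $O(\log N)$ elements up to $N$.
\end{proposition}

\begin{proof}
Replacing $P$ by some $\sigma^jP$ translates $\RR(P)$, up to a finite set. So by Lemma~\ref{lem:zero} we may assume that the discriminant of $P$ is pure. We use the notation of Lemmas~\ref{lem:escape} and~\ref{lem:expand}, choose an integer $\kappa\geq e(3C_0+2)/\eta$, and put
\[
 D_0=2\,k!\,[K':\Qq]\,\kappa^k,\qquad r=2^{D_0}.
\]
Suppose that $0\leq j_0<\dots<j_r\leq J$ and $n+j_i\in\RR(P)$ for all $i$. We have to show that $n=O(J+1)$. Here and below, implied constants depend only on $\varphi$, $x$ and $P$, and we may assume that $n$ exceeds any such constant.

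Let $\xi_i\in K$ be a root of $P(x_{n+j_i},T)=(\sigma^{j_i}P)(x_n,T)$. Choose an $e$-th root $s_n$ of $1/x_{n,1}$, and let $\tau_n=(s_n,x_{n,2}/x_{n,1},\dots,x_{n,k}/x_{n,1})$. All coordinates of $\tau_n$ have $v$-adic absolute value at most $\exp(-\eta d^n/e)$, so $\tau_n$ lies in the polydisc at the chosen extension of $v$. Evaluation of convergent series at $\tau_n$ is a ring homomorphism that restricts on $A$ to evaluation at $x_n$. Hence $\xi_i=y_i(\tau_n)$ for some root $y_i$ of $\sigma^{j_i}P$.

By Lemma~\ref{lem:count}, the degree $D$ of $F(y_0,\dots,y_r)$ over $F$ satisfies $D_0\leq D\leq\Delta^{r+1}$. Choose a basis $b_1,\dots,b_D$ of this extension among the monomials $\prod y_i^{e_i}$ with $e_i<\Delta$. Since $h(\xi_i)=O(d^{n+J})$, there is an integer $M$ with $d^J\leq M=O(d^J)$ that has the following two properties:
\begin{enumerate}[ (i)]
\item The tuple $(b_1(\tau_n),\dots,b_D(\tau_n))\in K^D$ has height at most $Md^n$.
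\item For every $l$ and every monomial $X^\alpha$ of degree at most $M$, the product $s^{(e+1)M}X^\alpha b_l$ is a power series with $S'$-integral coefficients that is bounded by $\exp(O(M))$ on each $B_u$.
\end{enumerate}

We look for $f_1,\dots,f_D\in\Zz[X_1,\dots,X_k]$ of degree at most $M$, not all zero, such that for $z=\sum f_lb_l$ the power series $s^{(e+1)M}z$ has no terms of total degree less than $\kappa M$. This is a system of at most $(\kappa M)^k$ linear equations over $K'$ in at least
\[
 DM^k/k!\geq2[K':\Qq](\kappa M)^k
\]
unknowns. By (ii) and Cauchy's estimates, its matrix has height $O(M)$. Siegel's lemma \cite[\S2.9]{BG} therefore gives a solution of height $O(M)$. Note that $z\neq0$, because the $b_l$ form a basis.

Consider $\zeta=z(\tau_n)=\sum f_l(x_n)b_l(\tau_n)\in K$. By (i) we have
\[
 h(\zeta)\leq(C_0+1)Md^n+O(M).
\]
On the other hand, $-\log|s_n|_v\leq C_0d^n/e$, so the Schwarz lemma applied to $s^{(e+1)M}z$ yields
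\[
 \log|\zeta|_v\leq\Bigl(2C_0-\frac{\kappa\eta}{e}\Bigr)Md^n+O(M)\leq-(C_0+2)Md^n+O(M).
\]
A nonzero $\zeta\in K$ satisfies $\log|\zeta|_v\geq-h(\zeta)$. As $n$ is large, we conclude that $\zeta=0$.

Finally, let $R=\prod(T-z')$, where $z'$ runs through the $\Delta^{r+1}$ elements obtained from $z$ by replacing each $y_i$ with an arbitrary root of $\sigma^{j_i}P$. The coefficients of $R$ are integer polynomials, of bounded degree and height, in the $f_l$ and the coefficients of the $\sigma^{j_i}P$. So they are elements of $A$ of degree and height $O(M)$. Write $R=T^mR_1$ with $f:=R_1(0)\neq0$. From $R(z)=0$ and $z\neq0$ we get $R_1(z)=0$, and evaluating at $\tau_n$ gives $f(x_n)=0$. By Lemma~\ref{lem:zero}, $n=O(1+\log M)=O(J+1)$.
\end{proof}

Together with Lemmas~\ref{lem:reduce} and~\ref{lem:zero} this gives:

\begin{corollary}\label{cor:henon}
Let $\varphi$ be of H\'enon type, and let $x\in\Aa^k(K)$ have infinite orbit. For every generically finite $\pi\colon Y\to\Aa^k$, the set $\RR(\pi)$ is the union of finitely many arithmetic progressions and a set with $O(\log N)$ elements up to $N$.
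\end{corollary}

For automorphisms the progressions do not occur. We state this over more general fields. As in \cite{BFP}, an algebraic extension is called \emph{small} if it has only finitely many subextensions of each degree.

\begin{corollary}\label{cor:thin}
Let $\varphi$ be an automorphism of $\Aa^k_K$ of H\'enon type, or let $k=2$ and $\varphi$ be any automorphism of $\Aa^2_K$ with first dynamical degree greater than one. Let $x\in\Aa^k(K)$ be non-periodic, and let $L/K$ be a finitely generated or a small extension.
\begin{enumerate}[ (a)]
\item If $\Sigma\subseteq\Aa^k(L)$ is thin, then $\varphi^n(x)\in\Sigma$ for only $O(\log N)$ integers $0\leq n\leq N$.
\item If $f\in L[X_1,\dots,X_k,T]$ is irreducible over $L(X_1,\dots,X_k)$, then $f(\varphi^n(x),T)$ is irreducible over $L$ for all but $O(\log N)$ integers $0\leq n\leq N$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (b) follows from (a) by \cite[Prop.~3.3.5]{Serre}. By results of Bary-Soroker--Fehm--Petersen \cite[Props.~3.2 and 4.2]{BFP}, for both kinds of extensions $\Sigma\cap\Aa^k(K)$ is thin in $\Aa^k_K$, so we may take $L=K$. By Friedland--Milnor \cite{FM}, a plane automorphism of dynamical degree greater than one is conjugate over $\oK$ to a composition of maps $(X_1,X_2)\mapsto(g(X_1)+cX_2,X_1)$ with $\deg(g)\geq2$ and $c\neq0$. A thin set remains thin over a finite extension of $K$, so we may also assume that $\varphi$ is of H\'enon type.

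By Lemma~\ref{lem:zero} and Proposition~\ref{prop:henon}, it now suffices to show that every monic $P\in A[T]$ of degree greater than one that is irreducible over $\oK F$ is wandering. Here $F_\infty=F$, so otherwise $F[T]/(P)\cong F[T]/(\sigma^mP)$ for some $m\geq1$. Then the branch locus of the normalization of $\Aa^k$ in this field is invariant under $\varphi^m$. It is nonempty because $\Aa^k_{\oK}$ is simply connected, and by purity it is a hypersurface. Its reduced equation $g$ satisfies $\sigma^mg\in K^\times g$. By Lemma~\ref{lem:zero} it follows that $g$ is pure, so $\deg(g)=\deg(\sigma^mg)=d^m\deg(g)$, a contradiction.
\end{proof}

\begin{example}\label{ex:rec}
Let $u_0=u_1=1$ and $u_{n+1}=u_n^3+u_{n-1}$. If $g\in\Qq[X_1,X_2]$ is not the square of a polynomial over $\Qq$, then $g(u_{n+1},u_n)$ is a square for only $O(\log N)$ integers $n\leq N$.
\end{example}

\section{Counterexamples}

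\noindent
We close with two examples that explain the form of the theorems, and with the questions that remain. First, the arithmetic progressions in Theorem~\ref{int:surf} cannot be omitted, even for automorphisms.

\begin{example}
Let $X=\mathbb{G}_m^2$ over $\Qq$, $\varphi(a,b)=(ab,a)$ and $x=(2,3)$. Here $\delta=1$ and $\lambda=(1+\sqrt5)/2$. The first coordinate of $x_n$ is $2^{f_{n+1}}3^{f_n}$, where $f_n$ is the $n$-th Fibonacci number. The ratio of the logarithms of the two coordinates tends to the irrational number $\lambda$, so the orbit is generic. For the cover $T^2=2a$, the set $\RR(\pi)$ consists of the $n$ with $f_{n+1}$ odd and $f_n$ even, that is, $\RR(\pi)=3\Nn$.
\end{example}

Second, neither the conjecture of \cite{CJS} in its original form nor the logarithmic bound of Theorem~\ref{int:henon} extends to all polynomial maps of the plane with $\lambda>1$.

\begin{example}\label{ex:squares}
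Let $\varphi(a,b)=(a+1,b^2)$ and $x=(0,2)\in\Aa^2(\Qq)$, so that $\lambda=\delta=2$. The orbit $x_n=(n,2^{2^n})$ is generic, and for the cover $T^2=a$ the set $\RR(\pi)$ is the set of perfect squares.
\end{example}

We know of no such example with $\delta<\lambda$.

\begin{question}
Can the exceptional sets in Theorems~\ref{int:surf} and~\ref{int:henon} be taken to be finite?
\end{question}

A positive answer would seem to need a different method. In Example~\ref{ex:rec}, an equation $u_{n+1}=y^2$ gives $0<y^2-u_n^3\leq u_n^{1/3}$ for $n\geq2$. So the finiteness of the set of squares in this sequence is already an instance of Hall's conjecture on the distance between squares and cubes.

\begin{question}
Does Theorem~\ref{int:surf} hold without the assumption $\delta<\lambda$, for instance for polynomial maps that extend to endomorphisms of $\Pp^2$?
\end{question}

\end{document}
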